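# A short proof of the structure theorem for homology 4-manifolds with $g_2\le5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basak and Sarkar proved that every homology 4-manifold with $g_2\le 5$ is a sphere, built by a few explicit operations. We give a short proof that treats all values of $g_2$ at once and uses no classification of vertex links. An inclusion–exclusion count on three edge stars supplies bistellar 2-moves, and these produce a contractible edge at a vertex of degree at most nine. A separate short argument shows that neither edge flips nor 2-moves are needed in the statement.

## 1. Introduction

For a $d$-dimensional simplicial complex with $f_0$ vertices and $f_1$ edges, put $g_2=f_1-(d+1)f_0+\binom{d+2}{2}$. Homology manifolds are taken over an arbitrary fixed field, and are connected and without boundary. We write $S^4_6$ for the boundary of the 5-simplex, which has $g_2=0$.

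**Theorem 1** (Basak–Sarkar [2]). *A homology 4-manifold $\Delta$ with $g_2(\Delta)\le5$ is a triangulated sphere, obtained from a triangulated 4-sphere with $g_2\le2$ by a sequence of the following operations:*

*(i) a connected sum;*

*(ii) a bistellar 1-move and an edge contraction;*

*(iii) an edge expansion together with edge flips or bistellar 2-moves (possibly none).*

*The statement does not extend to $g_2=6$.*

As in [2], both summands in (i) are spheres constructed in this way.

**Previous work.** In dimension at least three, homology manifolds with $g_2=0$ are stacked spheres (Walkup [9], Kalai [4]). The case $g_2=1$ was classified by Nevo and Novinsky [6], and the case $g_2=2$ by Zheng [10].

The only earlier proof of Theorem 1 that I know is the one in [2]. It uses a Macaulay-type bound and the Dehn–Sommerville relations to show that $g_3=0$, and so finds a vertex link with $g_2\le2$. It describes that link using [6] and [10]. It then treats $g_2(\Delta)=3,4,5$ separately, in fourteen lemmas, according to the type of the link, its size and the positions of its diagonals.

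**What is new.** Sections 2–5 prove Theorem 1 without any of these classifications, without $g_3$, and without that case analysis. Beyond classical PL topology, we use only the two standard facts (A) and (B) below, both of which are also used in [2]. The new arguments are in Sections 3 and 4. They yield PL spheres, start from $S^4_6$, and never use an edge flip.

Section 6, which is not needed for Theorem 1, uses [6] to prove the following strengthening.

**Theorem 2.** *Every homology 4-manifold with $g_2\le5$ is obtained from copies of $S^4_6$ using only connected sums, operation (ii) and edge expansions.*

## 2. Standard tools

Faces are sets of vertices, and juxtaposition denotes union. We write $\operatorname{lk}$ for the link, $\operatorname{st}$ for the closed star and $*$ for the join. A *missing face* is a non-face all of whose proper subsets are faces. In a 4-dimensional complex, a missing triangle, tetrahedron or facet has 3, 4 or 5 vertices, respectively.

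In a homology 4-manifold, triangle links are cycles, edge links are 2-spheres, and vertex links are closed 3-manifolds with the homology of $S^3$. A homology 4-manifold that contains $S^4_6$ equals it. So any other homology 4-manifold has at least seven vertices, and has no missing face with more than five.

### Two cited facts

**(A) Rigidity** (Kalai [4]; see also Fogelsanger [3]). *The graph of a homology $d$-manifold $K$, $d\ge3$, is generically $(d+1)$-rigid. Hence every subgraph $H$ with at least $d+1$ vertices satisfies*
$$f_1(H)-(d+1)f_0(H)+\tbinom{d+2}{2}\le g_2(K).$$

Indeed, $g_2(K)$ is the dimension of the space of linear dependencies among the rows of the rigidity matrix. The rows belonging to $H$ have rank at most $(d+1)f_0(H)-\binom{d+2}{2}$.

For a graph $H$, put
$$\gamma(H)=f_1(H)-5f_0(H)+15 .$$
For subgraphs of a homology 4-manifold $\Delta$, fact (A) reads
$$\gamma(H)\le g_2(\Delta)\qquad\text{whenever } f_0(H)\ge5. \tag{1}$$
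Taking the graph of a facet gives $g_2(\Delta)\ge0$.

**(B) Missing facets** (Walkup [9]; for homology manifolds see [7, Section 7]). *A homology 4-manifold with a missing facet is a connected sum of two homology 4-manifolds, or arises from one by a handle addition. The number $g_2$ is additive under connected sum, and a handle addition increases it by 15.*

### The operations

Suppose $\operatorname{lk}\alpha=\partial\beta$, where $\beta$ is a non-face with $i+1$ vertices. The *bistellar $i$-move* at $\alpha$ replaces $\alpha*\partial\beta$ by $\partial\alpha*\beta$. It preserves the PL type, and its inverse is a $(4-i)$-move. A 1-move adds one edge. A 2-move does not change the graph.

Let $w$ be a vertex of a 4-dimensional complex $K$. Suppose $\operatorname{lk}w=D_1\cup D_2$, where $D_1,D_2$ are 3-manifolds meeting exactly in their common boundary, a 2-sphere $S$. The *edge expansion* of $w$ along $S$ produces a complex $K^+$ by replacing $w*\operatorname{lk}w$ with
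$$(u*D_1)\cup(uv*S)\cup(v*D_2). \tag{2}$$
Its inverse is the *contraction* of $uv$. Counting vertices and edges gives
$$g_2(K^+)=g_2(K)+f_0(S)-4\ge g_2(K).$$
Stellar subdivision at a face $\alpha$ of positive dimension is an edge expansion: take $w\in\alpha$, and let $D_1$ be the star of $\alpha\setminus w$ in $\operatorname{lk}w$.

The following is well known; compare [6, Proposition 2.3].

**Lemma 3.** *If one of $K,K^+$ is a homology 4-manifold, so is the other. If one is a PL 4-sphere, so is the other, and then $D_1,D_2$ are 3-balls.*

*Proof.* Topologically, $\operatorname{lk}w$ is the connected sum of $\operatorname{lk}u=D_1\cup(v*S)$ and $\operatorname{lk}v=D_2\cup(u*S)$. So it has the homology of $S^3$ exactly when both of these do. In the link of a vertex of $S$, a 3-ball is replaced by another with the same boundary. All other vertex links are unchanged up to relabelling. This proves the first claim.

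If $K$ or $K^+$ is a PL sphere, each $D_i$ lies in a PL 3-sphere and is bounded by $S$. It is therefore a ball, by Alexander's Schoenflies theorem [1]. Then (2) consists of three PL 4-balls glued along the 3-balls $u*S$ and $v*S$. So it is a PL 4-ball with the same boundary as $w*\operatorname{lk}w$, and the exchange preserves the PL type. ∎

In particular, expansions and contractions of PL spheres meet the requirement in [2] that $D_1$ be a ball.

### Three reductions

Let $\Delta$ be a homology 4-manifold with $g_2(\Delta)\le5$. The following reductions are also used in [2]. The second goes back to Walkup [9] and Swartz [8].

**(R1)** *Suppose $\Delta$ has a missing facet.* By (B) and $g_2\ge0$, it is a connected sum of two homology 4-manifolds. Each has fewer vertices and no larger $g_2$.

**(R2)** *Suppose $\Delta$ has a missing tetrahedron $\sigma$ with $\partial\sigma\subseteq\operatorname{lk}w$ for some vertex $w$.* The 2-sphere $\partial\sigma$ separates the homology sphere $\operatorname{lk}w$, so we can expand $w$ along it. The new edge has link $\partial\sigma$, so a 3-move removes it. The result is a homology 4-manifold $\Delta'$ with $g_2(\Delta')=g_2(\Delta)-1$. Reversing these steps, $\Delta$ arises from $\Delta'$ by operation (ii).

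**(R3)** *Suppose an edge $uv$ lies in no missing face.* Then $\operatorname{lk}u\cap\operatorname{lk}v=\operatorname{lk}uv$, so $\operatorname{st}u\cup\operatorname{st}v$ has the form (2) with $S=\operatorname{lk}uv$. Thus $\Delta$ is an edge expansion of a homology 4-manifold with fewer vertices and no larger $g_2$.

Each reduction decreases $(g_2,f_0)$ lexicographically. If the smaller complexes are PL spheres, then so is $\Delta$.

Call a homology 4-manifold *reduced* if it has $g_2\le5$, is not $S^4_6$, and admits neither (R1) nor (R2).

## 3. Three edge stars

**Lemma 4.** *If $\Delta$ is reduced, every triangle $T\in\Delta$ lies in at most two missing tetrahedra.*

*Proof.* Write $T=p_1p_2p_3$, and let $G_i$ be the graph of the closed star of the edge $T\setminus p_i$. The link of this edge is a 2-sphere. So a subgraph $H\subseteq G_i$ on the two vertices of $T\setminus p_i$ and $m\ge3$ further vertices has at most $(3m-6)+2m+1$ edges. That is,
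$$\gamma(H)\le0,\qquad\text{with equality for } H=G_i. \tag{3}$$

For $j=1,2,3$, let $H_j$ be the graph formed by the vertices and edges that lie in at least $j$ of $G_1,G_2,G_3$. Each vertex or edge lies in as many of the $H_j$ as of the $G_i$. Hence
$$\gamma(H_1)+\gamma(H_2)+\gamma(H_3)=\gamma(G_1)+\gamma(G_2)+\gamma(G_3)=0 .$$
Each $H_j$ contains the vertices of $\operatorname{st}T$, of which there are at least six. Applying (1) to $H_1$ and $H_2$ gives
$$\gamma(H_3)\ge-10. \tag{4}$$

A vertex $x\notin T$ lies in $H_3$ exactly when $\partial T\subseteq\operatorname{lk}x$, that is, when $Tx$ is a face or a missing tetrahedron. So the vertices of $H_3$ are those of $\operatorname{st}T$, together with
$$X=\{x: Tx\text{ is a missing tetrahedron}\}.$$
No edge of $H_3$ joins a vertex $x\in X$ to $\operatorname{st}T$:

- If $xp_i$ were an edge of $G_i$, then $Tx$ would be a face.
- If $y\in\operatorname{lk}T$ and $xy$ were an edge of all three $G_i$, then $\partial(Tx)\subseteq\operatorname{lk}y$, and (R2) would apply.

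Let $e(X)$ be the number of edges of $H_3$ within $X$. Applying (3) to the part of $H_3$ on the vertices of $\operatorname{st}T$, we get
$$\gamma(H_3)\le e(X)-5|X|. \tag{5}$$
The part on $X$ lies in an edge link, so it is planar. If $|X|\ge3$, then $e(X)\le3|X|-6$. Thus $\gamma(H_3)\le-2|X|-6\le-12$, contradicting (4). ∎

**Corollary 5.** *If $\Delta$ is reduced and a triangle $\tau$ has a 3-cycle $\partial T$ as its link, then $T\notin\Delta$. So the 2-move at $\tau$ can be performed.*

*Proof.* Suppose $T\in\Delta$. For each $x\in\tau$, the set $Tx$ is a face or a missing tetrahedron. By Lemma 4, $Ty$ is a face for some $y\in\tau$. For the other two vertices $x\in\tau$ we then have $\partial(Tx)\subseteq\operatorname{lk}y$. Since (R2) does not apply, these sets $Tx$ are faces too.

Hence every 4-subset of the 6-set $\tau T$ is a face. As there is no missing facet, so is every 5-subset. Thus $\Delta=S^4_6$, a contradiction. ∎

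## 4. Finding a contractible edge

**Lemma 6.** *Let $S$ be a triangulated 2-sphere with $m\le8$ vertices, all of degree at least 4. Then $S$ has no missing triangle. Also $m\ge6$, with equality only for the octahedron.*

*Proof.* Suppose one side of a missing triangle has $j\ge1$ interior vertices. By Euler's formula it has $3j$ interior edges. Summing the degrees of the interior vertices gives $4j\le3j+\binom j2$, so $j\ge3$. This holds on both sides, forcing $m\ge9$.

Next, $4m\le2f_1(S)=6m-12$ gives $m\ge6$. If $m=6$, the graph is 4-regular, so $S$ is the octahedron. ∎

**Proposition 7.** *Let $\Delta\ne S^4_6$ be a homology 4-manifold with $g_2(\Delta)\le5$. After finitely many 2-moves (possibly none), one of (R1), (R2), (R3) applies.*

*Proof.* We may assume that $\Delta$ and all complexes obtained from it by 2-moves are reduced. They all have the same graph.

*Choosing an edge.* Since $f_1\le5f_0-10$, some vertex $u$ has $k\le9$ neighbours. Let $e$ be the number of edges of $\Delta$ among these neighbours. Applying (1) to the graph induced on $u$ and its neighbours gives $e-4k+10\le5$. Hence
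$$2e\le8k-10<7k .$$
So some neighbour $v$ of $u$ has at most six common neighbours with $u$.

*Making 2-moves.* As long as some triangle containing $u$ has a 3-cycle as its link, perform the 2-move given by Corollary 5. Each such move lowers the number of facets containing $u$ by one, so the process stops. We now work in the resulting complex.

For every neighbour $y$ of $u$, the 2-sphere $\operatorname{lk}uy$ has at most eight vertices and none of degree 3. So Lemma 6 applies to it. In particular, $\operatorname{lk}uv$ is an octahedron, and its vertices are all the common neighbours of $u$ and $v$. Therefore $uv$ lies in no missing triangle.

*Excluding a missing tetrahedron.* Suppose $uvxx'$ is a missing tetrahedron. Then $x$ and $x'$ are opposite vertices of the octahedron. The cycle $\operatorname{lk}(uxx')$ has at least three vertices, all of them neighbours of $u$ other than $v$. But $u$ has at most $9-7=2$ neighbours besides $v$ and the vertices of the octahedron. So this cycle contains a vertex $y$ of the octahedron.

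In the octahedron, $y$ is adjacent to both $x$ and $x'$. Thus $uyvx$, $uyvx'$ and $uyxx'$ are faces, while $uyvxx'$ is not. So $vxx'$ is a missing triangle of $\operatorname{lk}uy$, contradicting Lemma 6.

A reduced complex has no larger missing faces. Hence (R3) applies to $uv$. ∎

## 5. Proof of Theorem 1

A 2-move preserves $(g_2,f_0)$ and the PL type, and its inverse is a 2-move. Apply Proposition 7 and lexicographic induction on $(g_2,f_0)$. It follows that $\Delta$ is a PL sphere, built from copies of $S^4_6$ by connected sums, operation (ii), edge expansions and 2-moves. All intermediate complexes are PL spheres, and none of these operations decreases $g_2$.

Theorem 1 lists 2-moves only together with an edge expansion. To match this wording, we write a single 2-move $K\to K'$, at a triangle $\tau$, as (iii) followed by (ii). Choose a facet $F\not\supseteq\tau$ of $K$, which is then also a facet of $K'$, and a tetrahedron $\rho\subset F$. With subscripts denoting stellar subdivision, we have
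$$K\xrightarrow{\ \text{expansion}\ }K_F\xrightarrow{\ \text{2-move at }\tau\ }K'_F\xrightarrow{\ \text{1-move at }\rho\ }K'_\rho\xrightarrow{\ \text{contraction}\ }K' .$$
The 1-move is allowed because the new vertex of $K'_F$ has no neighbour outside $F$. The first two arrows form operation (iii), and the last two form operation (ii). Each pair preserves $g_2$.

Finally, Kühnel's 9-vertex triangulation of $\mathbb{CP}^2$ [5] has a complete graph. So it has $g_2=36-45+15=6$, and it is not a sphere. ∎

## 6. Complement: the 2-moves can be dropped

Here we use one more published result.

**(C)** (Kalai [4] for $g_2=0$; Nevo–Novinsky [6, Theorem 1.3] for $g_2=1$.) *A homology 3-sphere with $g_2\le1$ and no missing tetrahedron is either the boundary of a 4-simplex or a join $C*\partial T$, where $C$ is a cycle and $T$ is a triangle.*

*Proof of Theorem 2.* By the same induction, it suffices to show that (R3) applies to every reduced $\Delta$. Suppose instead that every edge lies in a missing face. Put $a_x=g_2(\operatorname{lk}x)$.

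*Step 1: $a_x\ge2$ for every vertex $x$.* The link of $x$ has no missing tetrahedron $\sigma$, since $\sigma\in\Delta$ would give (R1) and $\sigma\notin\Delta$ would give (R2). By Corollary 5, it is not the boundary of a 4-simplex. So if $a_x\le1$, then $\operatorname{lk}x=C*\partial T$ by (C).

For an edge $yz$ of $C$, the triangle $xyz$ has link $\partial T$. Hence $T\notin\Delta$ by Corollary 5. Now take $p\in T$ and a missing face $F\supseteq xp$. Then $F\setminus x$ is a face of $\Delta$, and also a missing face of $C*\partial T$ containing $p$. The only such missing face is $T$, a contradiction.

*Step 2: there is no missing tetrahedron.* By Theorem 1, $\Delta$ is a sphere, so it satisfies the Dehn–Sommerville relation $f_2=4f_1-10f_0+20$. This gives McMullen's identity, also used in [2]:
$$\sum_x a_x=3f_2-8f_1+10f_0=4g_2(\Delta)\le20 .$$
By Step 1 and $f_1\le\binom{f_0}2$, we have $f_0\le2g_2(\Delta)\le(f_0-5)(f_0-6)$. Hence $f_0\ge9$, and so at most two vertices have $a_x>2$.

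A missing tetrahedron would therefore contain a triangle $T=p_1p_2p_3$ with $a_{p_1}=a_{p_2}=2$. Use the notation of Lemma 4. The graph $G_2\cup G_3$ is a cone with apex $p_1$ over a subgraph of $\operatorname{lk}p_1$. So (A) with $d=3$ gives $\gamma(G_2\cup G_3)\le2$, and hence $\gamma(G_2\cap G_3)\ge-2$. Likewise $\gamma(G_1\cap G_3)\ge-2$. By inclusion–exclusion and (3),
$$\gamma(H_3)=\gamma(G_1\cap G_3)+\gamma(G_2\cap G_3)-\gamma\big((G_1\cup G_2)\cap G_3\big)\ge-4 .$$
But $X\neq\emptyset$, so (5) and planarity give $\gamma(H_3)\le-5$, a contradiction.

*Step 3: conclusion.* Every edge must now lie in a missing triangle. Take any vertex $x$. Since $a_x\ge2$, it has at least seven neighbours, so it lies in at least four missing triangles $xyz$. The edges $yz$ are not in $\operatorname{st}x$. Adding them to the graph of $\operatorname{st}x$ gives a subgraph with $\gamma\ge a_x+4\ge6$, contradicting (1). ∎
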